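\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lk}{\langle}
\newcommand{\rk}{\rangle}
\newcommand{\uph}{{\upharpoonright}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sA}{{\mathcal A}}

\title{Weak Diamond without Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Set theory, weak diamond, stationary sets, trees, covering numbers}

\begin{document}

\begin{abstract}
Shelah proved that if $\lambda=\lambda^{<\lambda}=2^\mu$, then the weak
diamond holds on all stationary subsets of $\lambda$ of suitable
cofinality. We reduce his proof to two short paragraphs by removing all
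coding from it. We then obtain the conclusion from a bound on covering
numbers, which allows countable cofinality when $\lambda$ is the continuum.
\end{abstract}

\maketitle

\noindent\underline{Annotated Content}

\medskip
\S 1. {\bf Weak diamond: counting branches}

[We give the short proof. Let $\lambda=\lambda^{<\lambda}=2^\mu$ and let $S$
be a stationary set of limit ordinals below $\lambda$. If for $\delta\in S$
no tree with at most $|\delta|$ nodes and $\cf(\delta)$ levels has $\lambda$
cofinal branches, then the weak diamond holds on $S$. The same proof handles
colourings that read only a prescribed subset of each $\delta$.]

\medskip
\S 2. {\bf Weak diamond: covering numbers}

[Shelah's statement also offers a hypothesis on the covering numbers
$\chi^{\lk\theta\rk}$, which his proof does not use. We show that it suffices
when $\theta^+<\lambda$, and note that it need not suffice when
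$\theta^+=\lambda$. Nothing in \S1 depends on this section.]

\section{Weak diamond: counting branches}

The weak diamond is due to Devlin and Shelah \cite{DS}. The theorem reproved
here is \cite[Claim 1.2]{Sh755}. For its extensions to more colours see
\cite{Sh775} and \cite{Sh1268}, and for background see \cite{Ri}.

\begin{definition}
\label{def}
Let $\lambda$ be regular and uncountable, and let $S\subseteq\lambda$.
``Almost all $\delta\in S$'' means all outside a nonstationary set.
\begin{enumerate}
\item $S$ is \emph{small} if there is $\bF:{}^{\lambda>}\lambda\to 2$ such
that for each $c\in{}^S2$ some $\eta\in{}^\lambda\lambda$ satisfies
$\bF(\eta\uph\delta)\ne c(\delta)$ for almost all $\delta\in S$. Passing to
$1-c$, we may equally write $\bF(\eta\uph\delta)=c(\delta)$ here. The
\emph{weak diamond} holds on $S$ if $S$ is not small.
\item Given a cardinal $\mu$, an \emph{array of length} $\alpha$ is a
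sequence $x=\lk x_i:i<\mu\rk$ of members of ${}^\alpha\lambda$. We write
$x\uph\beta$ for $\lk x_i\uph\beta:i<\mu\rk$.
\end{enumerate}
\end{definition}

\begin{claim}[Shelah]
\label{main}
Assume
\begin{enumerate}
\item[(a)] $\lambda=\lambda^{<\lambda}=2^\mu$, where $\mu$ is infinite (so
$\lambda$ is regular),
\item[(b)] $S\subseteq\lambda$ is a stationary set of limit ordinals,
\item[(c)] for $\delta\in S$, every tree with at most $|\delta|$ nodes and
$\cf(\delta)$ levels has fewer than $\lambda$ cofinal branches.
\end{enumerate}
\underline{Then} $S$ is not small.
\end{claim}

\begin{remark}
The tree exponent $\chi^{\lk{\rm tr},\theta\rk}$ is the supremum of the
numbers of cofinal branches of trees with at most $\chi$ nodes and $\theta$
levels. So (c) follows from the hypothesis of \cite{Sh755} that
$|\alpha|^{\lk{\rm tr},\theta\rk}<\lambda$ for all $\alpha<\lambda$ and
$\cf(\delta)=\theta$ for all $\delta\in S$. We do not need the cofinality to
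be constant on $S$, nor the members of $S$ to be divisible by $\mu^\omega$.
\end{remark}

\begin{proof}[Proof of Claim \ref{main}]
Suppose that $\bF$ witnesses that $S$ is small. Then:
\begin{enumerate}
\item[$(*)$] if for each $\delta\in S$ we are given a set $\sP_\delta$ of
fewer than $\lambda$ arrays of length $\delta$, then some array $x$ of length
$\lambda$ has $x\uph\delta\notin\sP_\delta$ for almost all $\delta\in S$.
\end{enumerate}
[Why? As $|\sP_\delta|<2^\mu$, some $r_\delta\in{}^\mu2$ is not of the form
$\lk\bF(y_i):i<\mu\rk$ with $y\in\sP_\delta$. For each $i<\mu$, smallness
gives $x_i\in{}^\lambda\lambda$ with $\bF(x_i\uph\delta)=r_\delta(i)$ for
almost all $\delta\in S$. As $\mu<\lambda$, almost all $\delta\in S$ satisfy
all these equations at once, and then $x\uph\delta\notin\sP_\delta$.]

By $\lambda^{<\lambda}=\lambda$, list the arrays of length $<\lambda$ as
$\lk t_\xi:\xi<\lambda\rk$. Let $\sP_\delta$ be the set of arrays of length
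$\delta$ whose proper initial segments all lie in $\{t_\xi:\xi<\delta\}$.
Their restrictions to the points of a cofinal subset of $\delta$ of order
type $\cf(\delta)$ form a tree with at most $|\delta|$ nodes, in which they
determine distinct cofinal branches. So $|\sP_\delta|<\lambda$ by (c). But
any array $x$ of length $\lambda$ has $x\uph\delta\in\sP_\delta$ for almost
all $\delta\in S$, namely whenever $\delta$ is closed under the map sending
$\alpha$ to the index of $x\uph\alpha$. This contradicts $(*)$.
\end{proof}

\begin{remark}
\label{compare}
\begin{enumerate}
\item This is a simplification of Shelah's argument, not an unrelated one:
counting branches and choosing a missing pattern $r_\delta$ are his ideas.
Using many counterexamples at once goes back to Kunen's proof that
$\diamondsuit^*$ implies $\diamondsuit$. At $\omega_1$, the passage from two
colours to continuum many is the equivalence of $\Phi(2,=)$ and
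$\Phi({\mathbb R},\ne)$; see \cite{MHD}.
\item The saving comes from listing arrays instead of single sequences. In
\cite{Sh755} the $\mu$ counterexamples are interleaved into one sequence by
$(\alpha,i)\mapsto\mu\alpha+i$. That requires the divisibility hypothesis, a
family of decoding maps for each $\delta$, and a verification that decoding
commutes with restriction to $\delta$. All three disappear here, as does the
demand that the list place initial segments first. We also treat
${}^\lambda\lambda$ directly, whereas the proof there is written for
${}^\lambda2$.
\item Let $D$ be a $\mu^+$-complete filter on $\lambda$ containing the
clubs, with $S$ positive. The proof is unchanged if ``almost all'' is read
modulo $D$; compare \cite[Claim 1.8(1)]{Sh755}.
\end{enumerate}
\end{remark}

The companion result \cite[Claim 1.6]{Sh755} weakens
$\lambda=\lambda^{<\lambda}$ at the price of restricting the colouring. Its
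proof there uses a second coding, of ${}^\mu\lambda$ by $\lambda$, which can
be dropped too.

\begin{claim}
\label{restricted}
Assume
\begin{enumerate}
\item[(a)] $\lambda=2^\mu=\lambda^{<\chi}$ is regular and uncountable,
\item[(b)] $S$ satisfies clauses {\rm (b)} and {\rm (c)} of \ref{main},
\item[(c)] $C_\delta\subseteq\delta$, $|C_\delta|<\chi$ and
$F_\delta:{}^{C_\delta}\lambda\to2$ for $\delta\in S$,
\item[(d)] $|\{C_\delta\cap\alpha:\delta\in S\}|<\lambda$ for each
$\alpha<\lambda$.
\end{enumerate}
\underline{Then} there is $c\in{}^S2$ such that
$\{\delta\in S:F_\delta(\eta\uph C_\delta)=c(\delta)\}$ is stationary for
every $\eta\in{}^\lambda\lambda$.
\end{claim}

\begin{proof}
Suppose not. Allow the $\mu$ functions in an array to have any subset of
$\lambda$ as their common domain. The proof of $(*)$ then applies to arrays
with domain $C_\delta$, with $F_\delta$ for $\bF$ and $x\uph C_\delta$ for
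$x\uph\delta$.

As $\lambda^\mu=\lambda^{<\chi}=\lambda$, we can list the arrays with domain
of size $<\chi$ as $\lk t_\xi:\xi<\lambda\rk$. Let $\sP_\delta$ consist of
the arrays $y$ with domain $C_\delta$ such that
$y\uph(C_\delta\cap\alpha)\in\{t_\xi:\xi<\delta\}$ for all $\alpha<\delta$.
Then $|\sP_\delta|<\lambda$ as before, using the tree of pairs
$(\alpha,y\uph(C_\delta\cap\alpha))$, with $\alpha$ in a cofinal subset of
$\delta$ of order type $\cf(\delta)$. Let $x$ be any array of length
$\lambda$. By (d), for each $\alpha<\lambda$ the indices of the arrays
$x\uph(C_\delta\cap\alpha)$, $\delta\in S$, lie below some
$h(\alpha)<\lambda$. So $x\uph C_\delta\in\sP_\delta$ whenever $\delta\in S$
is closed under $h$, contradicting $(*)$.
\end{proof}

\section{Weak diamond: covering numbers}

In \cite[Claim 1.2(b)]{Sh755} a bound on the following numbers is mentioned
as an alternative to the bound on tree exponents. It does not imply that
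bound in general (see \ref{countable}), so we treat it separately. The
shrinking sets $a_\zeta$ below are taken from Shelah's proof of diamond at
successor cardinals \cite[\S2]{Sh922}.

\begin{definition}
For regular $\theta$, let $\chi^{\lk\theta\rk}$ be the least size of a family
$\sA\subseteq[\chi]^\theta$ such that fewer than $\theta$ members of $\sA$
suffice to cover any given member of $[\chi]^\theta$.
\end{definition}

\begin{claim}
\label{cover}
Assume
\begin{enumerate}
\item[(a)] $\lambda=\lambda^{<\lambda}=2^\mu$,
\item[(b)] $\theta$ is an infinite regular cardinal and $\theta^+<\lambda$,
\item[(c)] $S\subseteq\{\delta<\lambda:\cf(\delta)=\theta\}$ is stationary,
\item[(d)] $|\delta|^{\lk\theta\rk}<\lambda$ for $\delta\in S$.
\end{enumerate}
\underline{Then} $S$ is not small.
\end{claim}

\begin{proof}
Suppose that $S$ is small. Then $(*)$ holds, since its proof made no use of
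trees.

Consider the sequences $t=\lk t^\zeta:\zeta<\theta^+\rk$ of arrays of a
common length $\ell(t)<\lambda$. By (a) and (b) there are $\lambda$ of them;
list them without repetition as $\lk t_\xi:\xi<\lambda\rk$. For $\delta\in S$
let $T_\delta=\{t_\xi:\xi<\delta,\ \ell(t_\xi)<\delta\}$. By (d) and the
regularity of $\theta$, there is a family $\sA_\delta$ of fewer than
$\lambda$ subsets of $T_\delta$, each of size at most $\theta$, such that
every member of $[T_\delta]^\theta$ meets one of them in a set of size
$\theta$.

We choose arrays $x^\zeta$ of length $\lambda$ by recursion on
$\zeta<\theta^+$. At stage $\zeta$, for $\delta\in S$ and $a\in\sA_\delta$
put
$$
a_\zeta=\{t\in a: t^\varepsilon=x^\varepsilon\uph\ell(t)
\text{ for all }\varepsilon<\zeta\}.
$$
Say that $a$ \emph{predicts} an array $y$ of length $\delta$ at stage $\zeta$
if $\{\ell(t):t\in a_\zeta\}$ is unbounded in $\delta$ and
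$t^\zeta=y\uph\ell(t)$ for all $t\in a_\zeta$. Each $a$ predicts at most one
array at this stage. So by $(*)$ we can choose $x^\zeta$ such that
\begin{enumerate}
\item[$\boxtimes$] for almost all $\delta\in S$, no $a\in\sA_\delta$ predicts
$x^\zeta\uph\delta$ at stage $\zeta$.
\end{enumerate}

For $\alpha<\lambda$ let $s_\alpha=\lk x^\zeta\uph\alpha:\zeta<\theta^+\rk$.
As $\theta^+<\lambda$, there is $\delta\in S$ that is as in $\boxtimes$ for
all $\zeta<\theta^+$ and has $s_\alpha\in T_\delta$ for all $\alpha<\delta$.
Take a cofinal $e\subseteq\delta$ of order type $\theta$. Some
$a\in\sA_\delta$ contains $s_\alpha$ for $\theta$ many $\alpha\in e$, hence
for unboundedly many $\alpha<\delta$. These $s_\alpha$ belong to every
$a_\zeta$. The sets $a_\zeta$ decrease and $|a|\le\theta$, so
$a_\zeta=a_{\zeta+1}$ for some $\zeta<\theta^+$. Then
$t^\zeta=x^\zeta\uph\ell(t)$ for all $t\in a_\zeta$. Thus $a$ predicts
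$x^\zeta\uph\delta$ at stage $\zeta$, contrary to the choice of $\delta$.
\end{proof}

Taking $\mu=\theta=\aleph_0$ gives a case that \ref{main} does not reach,
since the binary tree of height $\omega$ then has $\lambda$ branches.

\begin{conclusion}
\label{countable}
Assume $\lambda=\lambda^{<\lambda}=2^{\aleph_0}>\aleph_1$ and
$\cf([\chi]^{\aleph_0},\subseteq)<\lambda$ for all infinite $\chi<\lambda$.
\underline{Then} the weak diamond holds on every stationary subset of
$\{\delta<\lambda:\cf(\delta)=\aleph_0\}$.
\end{conclusion}

For successor $\lambda$ this follows from \cite{Sh922}. We have not found the
weakly inaccessible case in the literature.

\begin{remark}
The demand $\theta^+<\lambda$ in \ref{cover} cannot be omitted. Let
$\lambda=\aleph_2$, $\mu=\theta=\aleph_1$ and
$S=\{\delta<\omega_2:\cf(\delta)=\aleph_1\}$. Clause (d) is trivial, and (a)
follows from GCH. By a theorem of Shelah presented in \cite{SK}, GCH is
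consistent with the existence of cofinal sets $L_\delta\subseteq\delta$
($\delta\in S$) of order type $\omega_1$ with the following property: for
every $c\in{}^S2$, some $\eta\in{}^{\omega_2}2$ is eventually equal to
$c(\delta)$ on $L_\delta$ for all $\delta\in S$. For $\nu$ of length
$\delta\in S$, put $\bF(\nu)=1$ exactly when $\nu$ is eventually $0$ on
$L_\delta$. This $\bF$ shows that $S$, and hence each of its subsets, is
small.

So when $\theta^+=\lambda$, clause (b) of \cite[Claim 1.2]{Sh755} has to be
read as the bound on tree exponents, which is what the proof there uses.
Claim \ref{main} gives the theorem under that bound for every $\theta$, and
Claim \ref{cover} gives the covering alternative whenever $\theta^+<\lambda$.
\end{remark}

\end{document}
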